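\documentclass{amsart}
\usepackage{amssymb}

\newtheorem*{theo*}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fu}{\mathfrak{u}}

\begin{document}
\title[Strict cogrowth inequality in higher rank]{Strict cogrowth inequality for discrete groups in higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{22E40, 20F69; 20F65, 37A15}
\keywords{Critical exponent, Cogrowth, Normal subgroups, Higher rank, Confined subgroups, Invariant random subgroups}

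\begin{abstract}
We study the growth of a Zariski dense normal subgroup $N$ of a discrete subgroup $\Gamma$ of a semisimple group of any rank. We prove that the Poincar\'e series of $\Gamma$ converges at twice the critical exponent of $N$. Hence $\delta(N)>\delta(\Gamma)/2$ whenever $\Gamma$ is of divergence type, with no Anosov or hyperbolicity assumption. The strict inequality also holds for every word metric on a finitely generated linear group over a number field with connected semisimple Zariski closure. We extend these results to confined subgroups and to invariant random subgroups.
\end{abstract}

\maketitle

\section{Introduction}

The critical exponent of a group $\Gamma$ acting properly by isometries on a pointed metric space $(X,o)$ is
\[\delta(\Gamma)=\limsup_{R\to\infty}\frac1R\log\#\{\gamma\in\Gamma: d(o,\gamma o)\leq R\}.\]
The group is of \emph{divergence type} if the Poincar\'e series $\sum_\gamma e^{-s\,d(o,\gamma o)}$ diverges at $s=\delta(\Gamma)$. The cogrowth problem asks how small the exponent of a normal subgroup $N$ of $\Gamma$ can be.

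For a non-abelian free group acting on its Cayley tree, R.~Grigorchuk~\cite{Gr} showed that $\delta(N)>\delta(\Gamma)/2$ as soon as $N$ is non-trivial. For Kleinian groups, K.~Falk and B.~Stratmann~\cite{FS} obtained $\delta(N)\geq\delta(\Gamma)/2$. The constant $1/2$ is optimal in both settings (see \cite{GH,BMT}). The strict inequality in negative curvature is due to T.~Roblin~\cite{Ro}, and J.~Jaerisch~\cite{Ja} found a second proof.

\begin{theo*}[Roblin]
Let $\Gamma$ be a Kleinian group of divergence type and $N$ a non-elementary normal subgroup. Then $\delta(N)>\delta(\Gamma)/2$.
\end{theo*}

This result has since been carried to many spaces with some negative curvature. K.~Matsuzaki, Y.~Yabuki and J.~Jaerisch~\cite{MYJ} treated Gromov hyperbolic spaces. G.~Arzhantseva and C.~Cashen~\cite{AC}, and then R.~Coulon~\cite{Co}, treated actions with a strongly contracting element. Recently, L.~Ding and W.~Yang~\cite{DY} studied cogrowth for arbitrary word metrics on acylindrically hyperbolic groups.

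Symmetric spaces of higher rank have no contracting geodesics. The growth of normal subgroups in these spaces was studied by O.~Glorieux and S.~Tapie~\cite{GT} and by S.~Dey, H.~Oh and K.~Tsouvalas~\cite{DOT}. The appendix to \cite{DOT}, by K.~Tsouvalas, establishes the non-strict inequality $\delta(N)\geq\delta(\Gamma)/2$. As far as we know, the strict inequality has remained open for general discrete groups in higher rank. We prove it here.

\subsection{Normal subgroups in higher rank}

Let $G$ be a non-compact connected semisimple real algebraic group and $(X,d)$ its Riemannian symmetric space.

\begin{theo}\label{theo:riemannian}
Let $\Gamma$ be a discrete subgroup of $G$ and $N$ a normal subgroup of $\Gamma$ which is Zariski dense in $G$. Then
\[\sum_{\gamma\in\Gamma}e^{-2\delta(N)\,d(o,\gamma o)}<\infty.\]
In particular, if $\Gamma$ is of divergence type, then $\delta(N)>\delta(\Gamma)/2$.
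\end{theo}

When $G$ is simple and $\Gamma$ is Zariski dense, every infinite normal subgroup is Zariski dense. The group $\Gamma$ need not be finitely generated, and no condition is imposed on its limit set or limit cone. The same statement holds for the exponents attached to symmetric linear forms which are positive on the limit cone (see Theorem~\ref{theo:general}).

\subsection{Word metrics}

The method applies to other lengths and over other local fields. For a finite symmetric generating set $S$ of $\Gamma$, write $\delta_S(H)$ for the exponent of a subgroup $H$ acting on the corresponding Cayley graph. Divergence is automatic in this case, and Grigorchuk's inequality takes the following form.

\begin{theo}\label{theo:word}
Let $\Gamma$ be an infinite finitely generated group which is either
\begin{enumerate}
\item a Zariski dense discrete subgroup of $G$; or
\item a subgroup of $\GL(n,\overline\Q)$ whose Zariski closure is connected and semisimple.
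\end{enumerate}
Let $N$ be a normal subgroup with the same Zariski closure as $\Gamma$. Then, for every finite symmetric generating set $S$,
\[\delta_S(N)>\delta_S(\Gamma)/2.\]
\end{theo}

For instance, this applies to every infinite normal subgroup of a finitely generated Zariski dense subgroup of $\SL(n,\Z)$. The density of $N$ cannot be omitted. The product of free groups $F_2\times F_5$ is a lattice in $\SL(2,\R)^2$. With its standard generators it has exponent $\log 9$, while its first factor has exponent $\log 3$.

\subsection{Confined and invariant random subgroups}

We call a subgroup $H$ of $\Gamma$ \emph{confined} if there is a finite set of non-central elements of $\Gamma$ which meets every conjugate of $H$. An \emph{invariant random subgroup} is a random subgroup of $\Gamma$ whose law is invariant under conjugation. In the presence of negative curvature, lower bounds for their exponents were obtained by I.~Choi, I.~Gekhtman, W.~Yang and T.~Zheng~\cite{CGYZ} and by I.~Gekhtman and A.~Levit~\cite{GL}, respectively.

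\begin{theo}\label{theo:confined}
The conclusions of Theorems~\ref{theo:riemannian} and~\ref{theo:word} remain true when $N$ is replaced by
\begin{enumerate}
\item a confined subgroup, provided $\Gamma$ is Zariski dense and the ambient algebraic group is almost simple;
\item almost every member of an invariant random subgroup which is almost surely Zariski dense.
\end{enumerate}
\end{theo}

We do not give a numerical value for the gap $\delta(N)-\delta(\Gamma)/2$, and we do not treat non-discrete groups with transcendental entries.

\subsection{Strategy of the proof}

The non-strict inequality comes from counting the conjugates $gfg^{-1}$ of a few elements $f\in N$. In rank one, a standard way to exclude equality is to note that $N$ would then be of divergence type, and to use the uniqueness of its conformal density. We have no such tool for a general discrete group in higher rank, and we count directly.

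The difficulty lies in the flats. Following H.~Abels, G.~Margulis and G.~Soifer~\cite{AMS}, two elements can be put in general position by bounded perturbations. J.-F.~Quint~\cite{Qu} used this to build a \emph{generic product}, which determines its two factors up to polynomially many choices. The ambiguity arises because the point where the factors meet can slide along a flat. A polynomial loss does not affect exponents, but it hides the difference between convergence and divergence.

The main observation is that this loss disappears with three elements. If three legs leave a point in general position, then their endpoints determine that point up to \emph{boundedly} many choices.

We apply this to pairs $(a,b)$ with $ab\in N$, which we call \emph{bubbles}, as in statistical mechanics. Let $B(s)$ be their generating series with respect to total length, and $P(s)$ the Poincar\'e series of $\Gamma$. The generic product shows that $B(s)$ is finite for $s>\delta(N)$. Any $g\in\Gamma$ turns a bubble $(a,b)$ into a bubble $(ga,bg^{-1})$, and three legs meet at the point $g$. After a bounded perturbation, this operation is thus boundedly many to one. We obtain
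\[P(2s)\,B(s)\leq C\,B(s),\]
where $C$ stays bounded as $s$ decreases to $\delta(N)$. It remains to divide by $B(s)$.

\subsection{Structure of the paper}

The facts we use on semisimple groups and length functions are collected in \S\ref{sect:background}. The estimate for three legs is proved in \S\ref{sect:tripods}. In \S\ref{sect:growth} we study the bubble series and deduce the results on normal and confined subgroups. Invariant random subgroups are the subject of \S\ref{sect:irs}. Appendix~\ref{sect:spreading} constructs the finite sets of perturbations.

\section{Background}\label{sect:background}

\subsection{Semisimple groups}

General references for this subsection are Borel~\cite[\S\S20--21]{Bo} and Benoist--Quint~\cite{BQ}.

From now on, $G=\prod_{v\in\Sigma}\G_v(k_v)$, where $\Sigma$ is finite and non-empty, each $k_v$ is a local field of characteristic zero, and each $\G_v$ is a non-trivial connected semisimple $k_v$-group. A subgroup of $G$ is called \emph{Zariski dense} if its projection to each $\G_v$ is Zariski dense. We fix an infinite discrete subgroup $\Gamma$ of $G$. We write $u\ll u'$ if $u\leq Cu'$ for a constant $C$ depending only on data already fixed, and $u\asymp u'$ if $u\ll u'\ll u$.

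\subsubsection{Tori and roots}
In each factor, choose a maximal split torus and a system of positive roots. Taking rational points and products over $\Sigma$, we get a split torus $A$, its centralizer $Z$, and opposite minimal parabolic subgroups $P^\pm$, whose unipotent radicals have Lie algebras $\fu^\pm$. Let $\Pi$ be the set of simple roots of all the factors and $r=\#\Pi$. The homomorphism
\begin{equation}\label{eq:torus}
A\to\R^r,\qquad a\mapsto(\log|\alpha(a)|)_{\alpha\in\Pi},
\end{equation}
is proper. Let $A^+$ be the preimage of $[0,\infty)^r$. There are compact subsets $M\subset Z$ and $K\subset G$ such that $Z=MA$ and $G=KA^+K$.

\subsubsection{Flags}
The flag space $\F=G/P^+$ is compact. Let $\xi^\pm\in\F$ be the flags with stabilizers $P^\pm$. Two flags are \emph{opposite} if they form a pair in the $G$-orbit of $(\xi^+,\xi^-)$. This orbit is open and homeomorphic to $G/Z$. In particular, every compact set of opposite pairs is contained in $L\cdot(\xi^+,\xi^-)$ for some compact $L\subset G$.

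A flag $\zeta$ opposite to both $\xi^+$ and $\xi^-$ can be written uniquely as
\[\zeta=\exp(Y^+(\zeta))\,\xi^-=\exp(Y^-(\zeta))\,\xi^+,\qquad Y^\pm(\zeta)\in\fu^\pm.\]
The maps $Y^\pm$ are algebraic in each factor, and $Y^\pm(z\zeta)=\Ad(z)Y^\pm(\zeta)$ for $z\in Z$. For $\alpha\in\Pi$, let $Y^\pm_\alpha(\zeta)$ be the component of $Y^\pm(\zeta)$ in the root space of $\pm\alpha$.

\subsubsection{Norms}
Let $V_v=\bigwedge^{d_v}\fg_v$, where $\fg_v$ is the Lie algebra of $\G_v(k_v)$ and $d_v=\dim\fu_v^+$, and fix a norm on it. A flag $\xi$ determines a line in each $V_v$, namely the top exterior power of the nilradical of its parabolic subalgebra. Let $e_{\xi,v}$ span this line. The Killing form induces an invariant bilinear form $\beta_v$ on $V_v$. Set
\[\|g\|_\xi=\prod_v\frac{\|g_ve_{\xi,v}\|}{\|e_{\xi,v}\|},\qquad
\|g\|=\max_{\xi\in\F}\|g\|_\xi,\qquad
\langle\xi,\eta\rangle=\prod_v\frac{|\beta_v(e_{\xi,v},e_{\eta,v})|}{\|e_{\xi,v}\|\,\|e_{\eta,v}\|}.\]
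Then $\|gh\|_\xi=\|g\|_{h\xi}\|h\|_\xi$, so that $\|gh\|\leq\|g\|\|h\|$. Moreover,
\begin{equation}\label{eq:pairing}
\langle g\xi,g\eta\rangle\,\|g\|_\xi\,\|g\|_\eta=\langle\xi,\eta\rangle.
\end{equation}
The function $\langle\cdot,\cdot\rangle$ is continuous and bounded. A parabolic subalgebra is the Killing orthogonal of its nilradical. Hence $\langle\xi,\eta\rangle>0$ exactly when the nilradical of $\eta$ meets the parabolic subalgebra of $\xi$ trivially, that is, when $\xi$ and $\eta$ are opposite.

\begin{lemm}\label{lemm:norm}
The function $\|\cdot\|$ is proper on $G$, and $\|g^{-1}\|\asymp\|g\|\geq1$. For $R\geq1$, the set $\{z\in Z:\|z\|\leq R\}$ is covered by $O((1+\log R)^r)$ right translates of a fixed compact set.
\end{lemm}

\begin{proof}
For $a\in A^+$, let $\chi(a)$ be the product of the $|\alpha(a)|$ over all positive roots, with multiplicity. Decomposing each $V_v$ into weight spaces gives $\|a^{\pm1}\|\ll\chi(a)$, while $\|a\|_{\xi^+}=\|a^{-1}\|_{\xi^-}=\chi(a)$. Thus $\|g^{\pm1}\|\asymp\chi(a)$ for $g\in KaK$. This gives properness and the comparison. It also gives $\|g\|^n\geq\|g^n\|\gg1$ for all $n$, whence $\|g\|\geq1$.

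Write $z=ma$ with $m\in M$ and $a\in A$. A Weyl conjugate of $a$ lies in $A^+$, so $\|z\|\leq R$ implies $|\alpha(a)|^{\pm1}\ll R$ for all $\alpha\in\Pi$. Now cover the image of these $a$ under \eqref{eq:torus} by unit cubes.
\end{proof}

\subsection{Length functions}\label{sect:length}

By a \emph{length function} we mean a map $\ell:\Gamma\to\R$ such that
\begin{itemize}
\item[(L1)] $\ell(g)\geq c\log\|g\|-C$ for some constants $c,C>0$; and
\item[(L2)] for every $D\geq 1$ there is $C_D$ such that $\ell(xy)\leq\ell(x)+\ell(y)+C_D$ whenever $\|x\|\|y\|\leq D\|xy\|$.
\end{itemize}
For fixed $f\in\Gamma$, condition (L2) applies to the pairs $(f^{\pm1},x)$ and $(x,f^{\pm1})$ with $D=\|f\|\|f^{-1}\|$. Therefore
\begin{equation}\label{eq:perturbation}
|\ell(fx)-\ell(x)|+|\ell(xf)-\ell(x)|\leq C_f\qquad\text{for all }x\in\Gamma.
\end{equation}

\subsubsection{Examples}
Word lengths are length functions, since they are subadditive and $\|\cdot\|$ is submultiplicative.

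Suppose $G$ is real. Let $\kappa$ be the Cartan projection and $2\rho$ the sum of the positive roots, with multiplicity. Then $\log\|g\|=2\rho(\kappa(g))+O(1)$, so $d(o,go)$ is a length function.

So is $\varphi\circ\kappa$, for any linear form $\varphi$ which is positive on the non-zero vectors of the limit cone, that is, of the asymptotic cone of $\kappa(\Gamma)$. Positivity gives (L1). For (L2), put $w=\kappa(x)+\kappa(y)-\kappa(xy)$. Every fundamental weight is non-negative on $w$, and $2\rho$ is a combination of the fundamental weights with positive coefficients. An upper bound for $2\rho(w)$ therefore bounds $w$.

\subsubsection{Critical exponent}
Fix a length function $\ell$. For an infinite subgroup $H$ of $\Gamma$, let
\[\delta(H)=\limsup_{R\to\infty}\frac1R\log\#\{h\in H:\ell(h)\leq R\}.\]
This is the abscissa of convergence of $\sum_{h\in H}e^{-s\ell(h)}$. It is finite by (L1), because the Haar measure of $\{\|g\|\leq R\}$ grows at most polynomially. We write $H^g=g^{-1}Hg$. By \eqref{eq:perturbation}, $\delta(H^g)=\delta(H)$.

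We do not require $\ell$ to be \emph{symmetric}, meaning $\ell(g^{-1})=\ell(g)$. The series we shall bound is
\[Q(s)=\sum_{g\in\Gamma}q_s(g),\qquad q_s(g)=e^{-s(\ell(g)+\ell(g^{-1}))}.\]
For symmetric $\ell$, it is the Poincar\'e series of $\Gamma$ evaluated at $2s$.

\section{Tripods in discrete groups}\label{sect:tripods}

\subsection{Generic triples of flags}

A triple of flags is \emph{generic} if it has the form $g\cdot(\xi^+,\xi^-,\zeta)$, where $g\in G$, the flag $\zeta$ is opposite to $\xi^+$ and $\xi^-$, and
\[Y^+_\alpha(\zeta)\neq0\quad\text{and}\quad Y^-_\alpha(\zeta)\neq0\qquad\text{for every }\alpha\in\Pi.\]
In each factor, these conditions on $\zeta$ define a non-empty Zariski open set which is invariant under the centralizer of the torus. Hence the set $\Omega\subset\F^3$ of generic triples is $G$-invariant, and it is a product, over $v\in\Sigma$, of the sets of $k_v$-points of non-empty Zariski open sets.

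The following lemma contains the difference between two legs and three.

\begin{lemm}\label{lemm:proper}
Let $\Omega_0\subset\Omega$ be compact and $D>0$. There is a compact set $L\subset G$ with the following properties. For each $(\xi_1,\xi_2,\xi_3)\in\Omega_0$ there is $h\in L$ such that, for every $g\in G$,
\begin{enumerate}
\item if $\|g\|_{\xi_1}\|g\|_{\xi_2}\leq D$, then $g\in LZh^{-1}$;
\item if $\|g\|_{\xi_1}\|g\|_{\xi_2}\|g\|_{\xi_3}\leq D$, then $g\in L$.
\end{enumerate}
\end{lemm}

\begin{proof}
All the compact sets in this proof depend only on $\Omega_0$ and $D$. Choose $h$ in a compact set such that $(\xi_1,\xi_2)=h\cdot(\xi^+,\xi^-)$.

In case (1), formula \eqref{eq:pairing} gives $\langle g\xi_1,g\xi_2\rangle\gg1$. So $(g\xi_1,g\xi_2)$ lies in a compact set of opposite pairs, and it equals $h'\cdot(\xi^+,\xi^-)$ with $h'$ in a compact set. Then $z=h'^{-1}gh$ belongs to $Z$, as required.

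In case (2), the same formula gives
\[\prod_{i<j}\langle g\xi_i,g\xi_j\rangle=\Big(\prod_i\|g\|_{\xi_i}\Big)^{-2}\prod_{i<j}\langle\xi_i,\xi_j\rangle\gg1.\]
Each factor on the left is bounded above, so each is bounded away from zero. Thus $(g\xi_1,g\xi_2,g\xi_3)$ lies in a compact set of triples of pairwise opposite flags. Define $h'$ and $z$ as before, and let $\zeta=h^{-1}\xi_3$.

The triple $(\xi^+,\xi^-,\zeta)$ lies in a compact subset of $\Omega$, so the vectors $Y^\pm_\alpha(\zeta)$ are bounded away from zero. The flag $z\zeta=h'^{-1}g\xi_3$ lies in a compact set of flags opposite to $\xi^+$ and $\xi^-$, so the vectors $Y^\pm_\alpha(z\zeta)$ are bounded. Write $z=ma$ with $m\in M$ and $a\in A$. Then
\[Y^\pm_\alpha(z\zeta)=\alpha(a)^{\pm1}\Ad(m)Y^\pm_\alpha(\zeta),\]
and therefore $|\alpha(a)|^{\pm1}\ll1$ for all $\alpha\in\Pi$. Since \eqref{eq:torus} is proper, $a$ lies in a compact set, and so does $g=h'mah^{-1}$.
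\end{proof}

\subsection{Counting tripods}

A finite set $F\subset\Gamma$ is \emph{spreading} if there is a compact set $\Omega_F\subset\Omega$ with the following property: for any flags $\zeta_1,\zeta_2,\zeta_3$, there are $f_1,f_2,f_3\in F$ such that $(f_1\zeta_1,f_2\zeta_2,f_3\zeta_3)\in\Omega_F$. The next lemma is proved in Appendix~\ref{sect:spreading}.

\begin{lemm}\label{lemm:spreading}
Every Zariski dense subgroup of $\Gamma$ contains a spreading set.
\end{lemm}

We picture a triple of elements of $\Gamma$ as three legs leaving the identity. Its orbit under diagonal left multiplication records only the relative position of the endpoints. Parts (1) and (2) below are a form of Quint's generic product~\cite{Qu}, which we prove for completeness. Part (3) is the new ingredient.

\begin{theo}\label{theo:tripod}
Let $F$ be a spreading set. There are a constant $C$ and a map
\[\tau_F:\Gamma^3\to\Gamma^3,\qquad (x_1,x_2,x_3)\mapsto(y_1,y_2,y_3),\qquad y_i\in Fx_i,\]
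with the following properties.
\begin{enumerate}
\item For $i\neq j$, we have $\ell(y_i^{-1}y_j)\leq\ell(x_i^{-1})+\ell(x_j)+C$.
\item For each $n\in\Gamma$, at most $C(1+\log\|n\|)^r$ triples of the form $(x_1,x_2,1)$ satisfy $y_1^{-1}y_2=n$.
\item The preimage under $\tau_F$ of each orbit of the diagonal left action of $\Gamma$ has at most $C$ elements.
\end{enumerate}
\end{theo}

\begin{proof}
Given $(x_1,x_2,x_3)$, choose flags $\eta_i$ with $\|x_i\|_{\eta_i}=\|x_i\|$. Choose $f_i\in F$ such that the flags $\xi_i=f_ix_i\eta_i$ form a triple in $\Omega_F$, and put $y_i=f_ix_i$. Since $F$ is finite, $\|y_i\|_{\eta_i}\gg\|y_i\|$. Consequently,
\begin{equation}\label{eq:leg}
\|gy_i\|\geq\|g\|_{\xi_i}\|y_i\|_{\eta_i}\gg\|g\|_{\xi_i}\|y_i\|\qquad\text{for all }g\in G.
\end{equation}

(1) By the invariance of the forms $\beta_v$,
\[\langle\eta_i,y_i^{-1}y_j\eta_j\rangle\,\|y_i^{-1}y_j\|_{\eta_j}=\langle\xi_i,\xi_j\rangle\,\|y_i\|_{\eta_i}\|y_j\|_{\eta_j}.\]
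As $\langle\xi_i,\xi_j\rangle\gg1$ on $\Omega_F$, we get
\begin{equation}\label{eq:aligned}
\|y_i^{-1}y_j\|\gg\|y_i\|\|y_j\|\asymp\|y_i^{-1}\|\|y_j\|.
\end{equation}
The claim follows from (L2) and \eqref{eq:perturbation}.

(2) By \eqref{eq:aligned}, the triples in question satisfy $\|y_1\|,\|y_2\|\ll\|n\|$, so they are finite in number. If there are any, fix one for which $\|y_1\|\|y_2\|$ is maximal. Any other one satisfies $(y_1',y_2')=(gy_1,gy_2)$, where $g=y_1'y_1^{-1}\in\Gamma$ and $\|g\|\ll\|n\|^2$. Maximality and \eqref{eq:leg} give $\|g\|_{\xi_1}\|g\|_{\xi_2}\ll1$.

By Lemma~\ref{lemm:proper}(1), $g\in Lzh^{-1}$, where $h\in L$ does not depend on $g$, and $z\in Z$ satisfies $\|z\|\ll\|n\|^2$. By Lemma~\ref{lemm:norm}, all these $g$ lie in $O((1+\log\|n\|)^r)$ right translates of a fixed compact set $L'$. Each translate contains at most $\#(\Gamma\cap L'L'^{-1})$ elements of $\Gamma$. Finally, each $g$ comes from at most $(\#F)^2$ triples.

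(3) Suppose that two triples have images $(y_i)$ and $(y_i')=(gy_i)$, with $g\in\Gamma$. If $\prod_i\|y_i'\|\leq\prod_i\|y_i\|$, then \eqref{eq:leg} gives $\prod_i\|g\|_{\xi_i}\ll1$, and $g$ lies in a fixed compact set $L$ by Lemma~\ref{lemm:proper}(2). Otherwise we exchange the two triples and get $g^{-1}\in L$. So $g$ lies in the finite set $\Gamma\cap(L\cup L^{-1})$. Given $g$ and the first triple, there are at most $(\#F)^3$ choices for the second.
\end{proof}

\section{Growth of normal and confined subgroups}\label{sect:growth}

The subgroups of $\Gamma$ form a compact subspace of $\{0,1\}^\Gamma$. We say that $H$ is \emph{uniformly Zariski dense} if every subgroup in the closure of $\{H^g:g\in\Gamma\}$ is Zariski dense. A Zariski dense normal subgroup has this property. The general form of our result is the following.

\begin{theo}\label{theo:general}
Let $\ell$ be a length function on $\Gamma$ and $H$ a uniformly Zariski dense subgroup. Then
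\[Q(\delta(H))=\sum_{g\in\Gamma}e^{-\delta(H)(\ell(g)+\ell(g^{-1}))}<\infty.\]
\end{theo}

\subsection{The bubble series}

Fix a finite family $\mathfrak{F}$ of spreading sets. Call a subgroup \emph{rich} if it contains a member of $\mathfrak{F}$, and select one such member in each rich subgroup. A \emph{bubble} for a subgroup $H$ is a pair $(a,b)\in\Gamma^2$ such that $ab\in H$ and $H^a$ is rich. Define
\[B_H(s)=\sum_{(a,b)\text{ bubble for }H}e^{-s(\ell(a)+\ell(b))}\in[0,\infty].\]
If $H$ is rich, then $(1,1)$ is a bubble, so that
\begin{equation}\label{eq:positive}
B_H(s)\geq e^{-2s\ell(1)}>0.
\end{equation}
We need two properties of this series. They are proved in \S\ref{sect:proof finite} and \S\ref{sect:proof handle}.

\begin{prop}\label{prop:finite}
If $H$ is infinite and $s>\delta(H)$, then $B_H(s)<\infty$.
\end{prop}

\begin{prop}\label{prop:handle}
For every $s_0>0$ there is a constant $C$ such that, for every subgroup $H$ and every $s\in[0,s_0]$,
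\[\sum_{g\in\Gamma,\ H^g\text{ rich}}q_s(g)\,B_{H^g}(s)\leq C\,B_H(s).\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{theo:general}]
By Lemma~\ref{lemm:spreading}, each subgroup in the closure of the conjugacy class of $H$ contains a spreading set. Containing a given finite set is an open condition. By compactness, we can choose $\mathfrak{F}$ so that every conjugate of $H$ is rich.

Let $\delta(H)<s\leq\delta(H)+1$ and $m(s)=\inf_{g\in\Gamma}B_{H^g}(s)$. By \eqref{eq:positive} and Proposition~\ref{prop:finite}, $0<m(s)<\infty$. Proposition~\ref{prop:handle}, applied to a conjugate $H^\gamma$, gives
\[Q(s)\,m(s)\leq C\,B_{H^\gamma}(s),\]
where $C$ depends neither on $\gamma$ nor on $s$. Taking the infimum over $\gamma$ and dividing by $m(s)$, we get $Q(s)\leq C$. Let $s$ decrease to $\delta(H)$. By Fatou's lemma, $Q(\delta(H))\leq C$.
\end{proof}

\subsubsection{Proof of Proposition~\ref{prop:finite}}\label{sect:proof finite}

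Let $(a,b)$ be a bubble for $H$ and $F$ the spreading set selected in $H^a$. Apply $\tau_F$ to $(a^{-1},b,1)$, and write $y_1=f_1a^{-1}$ and $y_2=f_2b$. Then
\[n=y_1^{-1}y_2=(af_1^{-1}f_2a^{-1})(ab)\]
belongs to $H$. By Theorem~\ref{theo:tripod}(1), $\ell(n)\leq\ell(a)+\ell(b)+C$. By Theorem~\ref{theo:tripod}(2), applied to each member of $\mathfrak{F}$, a given $n$ arises from $O((1+\log\|n\|)^r)$ bubbles. Hence, for fixed $s>\delta(H)$,
\[B_H(s)\ll\sum_{n\in H}(1+\log\|n\|)^r\,e^{-s\ell(n)}.\]
By (L1), the first factor is at most polynomial in $\ell(n)$, so the series converges.\qed

\subsubsection{Proof of Proposition~\ref{prop:handle}}\label{sect:proof handle}

The left-hand side is a sum over triples $(g,a,b)$ such that $H^g$ is rich and $(a,b)$ is a bubble for $H^g$. Given such a triple, let $F$ be the spreading set selected in $H^g$, and write
\[\tau_F(g^{-1},a,b^{-1})=(y_1,y_2,y_3)=(f_1g^{-1},f_2a,f_3b^{-1}).\]
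Put
\[a'=y_1^{-1}y_2=gf_1^{-1}f_2a,\qquad b'=y_3^{-1}y_1=bf_3^{-1}f_1g^{-1}.\]
Since $ab$ and the $f_i$ belong to $H^g$, we have
\[a'b'=g\,(f_1^{-1}f_2\cdot ab\cdot f_3^{-1}f_1)\,g^{-1}\in H\qquad\text{and}\qquad H^{a'}=(H^g)^a.\]
The last group is rich, so $(a',b')$ is a bubble for $H$. By Theorem~\ref{theo:tripod}(1),
\[\ell(a')+\ell(b')\leq\ell(g)+\ell(g^{-1})+\ell(a)+\ell(b)+2C,\]
where $C$ is a constant valid for all members of $\mathfrak{F}$.

The pair $(a',b')$ determines the diagonal orbit of $(y_1,y_2,y_3)$, which is the orbit of $(1,a',b'^{-1})$. By Theorem~\ref{theo:tripod}(3), it arises from at most $C\,\#\mathfrak{F}$ triples $(g,a,b)$. The inequality follows, with constant $Ce^{2Cs_0}\,\#\mathfrak{F}$.\qed

\subsection{Normal subgroups}

\begin{proof}[Proof of Theorem~\ref{theo:riemannian}]
Apply Theorem~\ref{theo:general} to $H=N$ and the symmetric length function $\ell(g)=d(o,go)$. The Poincar\'e series of $\Gamma$ converges at $2\delta(N)$. If it diverges at $\delta(\Gamma)$, then $2\delta(N)>\delta(\Gamma)$.
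\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:word}]
In case (2), the entries of the elements of $\Gamma$ lie in $\mathcal{O}_k[1/m]$ for some number field $k$ and some integer $m\geq1$, and the Zariski closure $\G$ of $\Gamma$ is defined over $k$. Let $\Sigma$ consist of the archimedean places of $k$ and the places dividing $m$. Then $\Gamma$ is discrete in $\prod_{v\in\Sigma}\G(k_v)$, and $N$ is Zariski dense in each factor. So in both cases Theorem~\ref{theo:general} applies to the word length.

Let $\sigma_n$ be the number of elements of length exactly $n$. The theorem gives
\[\sum_n\sigma_ne^{-2\delta_S(N)n}<\infty.\]
On the other hand, $\sigma_{n+n'}\leq\sigma_n\sigma_{n'}$, so Fekete's lemma gives $\sigma_n\geq e^{\delta_S(\Gamma)n}$ for all $n$. Therefore $2\delta_S(N)>\delta_S(\Gamma)$.
\end{proof}

\subsection{Confined subgroups}

\begin{proof}[Proof of Theorem~\ref{theo:confined}(1)]
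By the two proofs above, it suffices to show that a confined subgroup $H$ is uniformly Zariski dense. Let $\G$ be the Zariski closure of $\Gamma$, and let $T$ be a finite set of non-central elements meeting every conjugate of $H$. The subgroups meeting $T$ form a closed set. So, if $H'$ is a limit of conjugates of $H$, then $T$ meets every conjugate of $H'$.

Suppose that the Zariski closure $\mathbf{H}$ of $H'$ is proper. Since $\G$ is almost simple, the conjugacy class of any $t\in T$ generates a Zariski dense subgroup. Thus $\{g\in\G:gtg^{-1}\in\mathbf{H}\}$ is a proper closed subset of $\G$. As $\G$ is irreducible, some $\gamma\in\Gamma$ avoids these finitely many subsets. Then $(H')^\gamma$ does not meet $T$, a contradiction.
\end{proof}

The bubble series also relates the growth of $H$ to that of its coset space. Let $\delta(H\backslash\Gamma)$ be the upper exponential growth rate of $\#\{Hg:\ell(g)\leq R\}$. The following inequality was proved for normal subgroups of free groups by J.~Jaerisch and K.~Matsuzaki~\cite{JM}; see also~\cite{Co}.

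\begin{coro}\label{coro:quotient}
If $\ell$ is symmetric and $H$ is uniformly Zariski dense, then
\[\delta(H)+\tfrac12\,\delta(H\backslash\Gamma)\geq\delta(\Gamma).\]
\end{coro}

\begin{proof}
Choose $\mathfrak{F}$ so that all conjugates of $H$ are rich, and let $s>\delta(H)$. If $Ha=Hb$, then $(a,b^{-1})$ is a bubble. By the Cauchy--Schwarz inequality,
\[\frac{\#\{g:\ell(g)\leq R\}^2}{\#\{Hg:\ell(g)\leq R\}}\leq\#\{(a,b):Ha=Hb,\ \ell(a),\ell(b)\leq R\}\leq e^{2sR}B_H(s).\]
By Proposition~\ref{prop:finite}, it follows that $2\delta(\Gamma)\leq2s+\delta(H\backslash\Gamma)$.
\end{proof}

\section{Invariant random subgroups}\label{sect:irs}

For a random subgroup, we cannot arrange that all conjugates are rich. The infimum used in the proof of Theorem~\ref{theo:general} is replaced by a mass transport argument.

\begin{theo}\label{theo:irs}
Let $\ell$ be a length function on $\Gamma$ and $H$ an invariant random subgroup which is almost surely Zariski dense. Then $Q(\delta(H))<\infty$ almost surely.
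\end{theo}

Theorem~\ref{theo:confined}(2) follows from this in the same way that Theorems~\ref{theo:riemannian} and~\ref{theo:word} followed from Theorem~\ref{theo:general}.

\begin{proof}
Suppose that the conclusion fails. The set of $s\geq0$ with $Q(s)=\infty$ is an interval containing $0$. So there is $t$ with $Q(t)=\infty$ such that $\delta(H)\leq t$ with positive probability. This event is invariant under conjugation, and after conditioning on it we may assume that it is almost sure.

There are countably many finite subsets of $\Gamma$. By Lemma~\ref{lemm:spreading}, there is thus a spreading set $F$ such that the set $E$ of subgroups containing $F$ has positive probability. Take $\mathfrak{F}=\{F\}$ and $s\in(t,t+1]$. The constants below do not depend on $s$. Define
\[p(g)=\Prob(H\in E,\ H^g\in E),\qquad
I_s(g)=\int_{\{H\in E,\ H^g\in E\}}\frac{B_{H^g}(s)}{B_H(s)}\,d\Prob(H).\]
On the domain of integration, both series are positive and finite, by \eqref{eq:positive} and Proposition~\ref{prop:finite}. Divide the inequality of Proposition~\ref{prop:handle} by $B_H(s)$ and integrate over $E$. This gives $\sum_gq_s(g)I_s(g)\leq C$.

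By the invariance of the law, $I_s(g^{-1})$ is the integral of the reciprocal ratio over the same domain. Hence $I_s(g)+I_s(g^{-1})\geq2p(g)$. Since $q_s(g)=q_s(g^{-1})$, we obtain
\begin{equation}\label{eq:returns}
\sum_{g\in\Gamma}q_s(g)\,p(g)\leq C.
\end{equation}

It remains to remove the factor $p(g)$. For $T\subset\Gamma$, let $E_T$ be the set of subgroups $H$ such that $H^\gamma\in E$ for some $\gamma\in T$. The set $E_\Gamma$ is invariant and contains $E$. Choose a finite $T$ with $\Prob(E_\Gamma\setminus E_T)\leq\Prob(E)/2$. Then, for every $g\in\Gamma$,
\[\sum_{\gamma\in T}p(g\gamma)\geq\Prob(H\in E,\ H^g\in E_T)\geq\Prob(E)/2.\]
By \eqref{eq:perturbation}, $q_s(g)\ll q_s(g\gamma)$ for $\gamma\in T$. Together with \eqref{eq:returns}, this gives
\[Q(s)\ll\sum_{\gamma\in T}\sum_{g\in\Gamma}q_s(g\gamma)\,p(g\gamma)\ll1.\]
Letting $s$ decrease to $t$, we get $Q(t)<\infty$ by Fatou's lemma, a contradiction.
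\end{proof}

\appendix
\section{Existence of spreading sets}\label{sect:spreading}

In this appendix we prove Lemma~\ref{lemm:spreading}. The argument combines Zariski density with compactness, in the manner of \cite{AMS,Qu}. We first check that general position can be achieved in all the factors at once.

\begin{lemm}\label{lemm:avoid}
Let $\Lambda$ be a group. For $1\leq i\leq m$, let $\pi_i:\Lambda\to\mathbf{L}_i$ be a homomorphism with Zariski dense image in a connected algebraic group, and $W_i$ a proper closed subset of $\mathbf{L}_i$. Then there is $\lambda\in\Lambda$ such that $\pi_i(\lambda)\notin W_i$ for all $i$.
\end{lemm}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. The set $\bigcap_{\lambda\in\Lambda}\pi_m(\lambda)^{-1}W_m$ is empty, since a point $x$ of it would have its dense orbit $\pi_m(\Lambda)x$ contained in $W_m$. By Noetherianity, the intersection over some finite set $T\subset\Lambda$ is already empty.

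For $i<m$, the set $W_i'=\bigcup_{t\in T}\pi_i(t)^{-1}W_i$ is closed and proper, because $\mathbf{L}_i$ is irreducible. By induction, there is $\lambda'$ with $\pi_i(\lambda')\notin W_i'$ for all $i<m$. Choose $t\in T$ with $\pi_m(t\lambda')\notin W_m$. Then $\lambda=t\lambda'$ has the required property.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemm:spreading}]
Let $H$ be Zariski dense and $\zeta\in\F^3$. For each $v\in\Sigma$, the elements of $\G_v^3$ which send the $v$-component of $\zeta$ to a generic triple form a non-empty Zariski open set. By Lemma~\ref{lemm:avoid}, applied to $\Lambda=H^3$, there is $f\in H^3$ with $f\zeta\in\Omega$. Since $\Omega$ is open, $f$ maps a compact neighborhood $U$ of $\zeta$ into $\Omega$.

Finitely many of these neighborhoods cover $\F^3$. Let $F$ be the set of coordinates of the corresponding triples $f$, and $\Omega_F$ the union of the corresponding compact sets $fU$. Then $F\subset H$ is spreading.
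\end{proof}

\begin{thebibliography}{CGYZ}

\bibitem[AMS]{AMS} H.~Abels, G.~Margulis and G.~Soifer, \emph{Semigroups containing proximal linear maps}, Israel J. Math. \textbf{91} (1995).

\bibitem[AC]{AC} G.~Arzhantseva and C.~Cashen, \emph{Cogrowth for group actions with strongly contracting elements}, Ergodic Theory Dynam. Systems \textbf{40} (2020).

\bibitem[BQ]{BQ} Y.~Benoist and J.-F.~Quint, \emph{Random walks on reductive groups}, Springer, 2016.

\bibitem[BMT]{BMT} P.~Bonfert-Taylor, K.~Matsuzaki and E.~Taylor, \emph{Large and small covers of a hyperbolic manifold}, J. Geom. Anal. \textbf{22} (2012).

\bibitem[Bo]{Bo} A.~Borel, \emph{Linear algebraic groups}, second edition, Springer, 1991.

\bibitem[CGYZ]{CGYZ} I.~Choi, I.~Gekhtman, W.~Yang and T.~Zheng, \emph{Confined subgroups in groups with contracting elements}, preprint, 2024.

\bibitem[Co]{Co} R.~Coulon, \emph{Patterson--Sullivan theory for groups with a strongly contracting element}, Ergodic Theory Dynam. Systems \textbf{44} (2024).

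\bibitem[DOT]{DOT} S.~Dey, H.~Oh and K.~Tsouvalas, \emph{Directional growth of coamenable normal subgroups: counterexamples and rigidity}, arXiv:2606.01459.

\bibitem[DY]{DY} L.~Ding and W.~Yang, \emph{Growth gaps and exponential genericity in acylindrically hyperbolic groups}, arXiv:2607.25578.

\bibitem[FS]{FS} K.~Falk and B.~Stratmann, \emph{Remarks on Hausdorff dimensions for transient limit sets of Kleinian groups}, Tohoku Math. J. \textbf{56} (2004).

\bibitem[GL]{GL} I.~Gekhtman and A.~Levit, \emph{Critical exponents of invariant random subgroups in negative curvature}, Geom. Funct. Anal. \textbf{29} (2019).

\bibitem[GT]{GT} O.~Glorieux and S.~Tapie, \emph{Critical exponents of normal subgroups in higher rank}, preprint, 2020.

\bibitem[Gr]{Gr} R.~Grigorchuk, \emph{Symmetrical random walks on discrete groups}, in: Multicomponent random systems, Dekker, 1980.

\bibitem[GH]{GH} R.~Grigorchuk and P.~de la Harpe, \emph{On problems related to growth, entropy, and spectrum in group theory}, J. Dynam. Control Systems \textbf{3} (1997).

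\bibitem[Ja]{Ja} J.~Jaerisch, \emph{A lower bound for the exponent of convergence of normal subgroups of Kleinian groups}, J. Geom. Anal. \textbf{25} (2015).

\bibitem[JM]{JM} J.~Jaerisch and K.~Matsuzaki, \emph{Growth and cogrowth of normal subgroups of a free group}, Proc. Amer. Math. Soc. \textbf{145} (2017).

\bibitem[MYJ]{MYJ} K.~Matsuzaki, Y.~Yabuki and J.~Jaerisch, \emph{Normalizer, divergence type, and Patterson measure for discrete groups of the Gromov hyperbolic space}, Groups Geom. Dyn. \textbf{14} (2020).

\bibitem[Qu]{Qu} J.-F.~Quint, \emph{Divergence exponentielle des sous-groupes discrets en rang sup\'erieur}, Comment. Math. Helv. \textbf{77} (2002).

\bibitem[Ro]{Ro} T.~Roblin, \emph{Un th\'eor\`eme de Fatou pour les densit\'es conformes avec applications aux rev\^etements galoisiens en courbure n\'egative}, Israel J. Math. \textbf{147} (2005).

\end{thebibliography}
\end{document}
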